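\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\tbin}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}_t}
\newcommand{\bn}{\mathbf{n}}

\title{Overpartitions, hook differences, and Andrews-Gordon series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a manifestly positive multiple series for cylindric tableaux of
arbitrary rank, level and drift, with overlined and non-overlined
entries. It is a cylindric form of the Lascoux-Sch\"utzenberger
expansion of a Schur function. At level one it gives an Andrews-Gordon
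series for the partitions and overpartitions with difference $d$ at
distance $k-1$, for all $k$ and $d$. In rank two the same tableaux
extend the theory of prescribed hook differences to overpartitions, a
problem left open by Corteel and Mallet. For rectangular shapes we
obtain positive finite forms of the vacuum characters of all the minimal
models of the $W$-algebras of type $A$.
\end{abstract}

\maketitle

\section{Introduction}

The partitions on the difference side of Gordon's generalization of the
Rogers-Ramanujan identities \cite{go} have a generating function which
Andrews found in 1974. As usual, $(a)_n=(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j)$
and $1/(q)_n=0$ for $n<0$.

\begin{theorem}\cite{an}\label{AG}
Let $1\le i\le k$. Consider the partitions with
$\lambda_j-\lambda_{j+k-1}\ge2$ for all $j$ and with at most $i-1$ ones.
If $x$ marks the number of parts, their generating function is
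$$
\sum_{n_1\ge\cdots\ge n_{k-1}\ge0}
\frac{x^{n_1+\cdots+n_{k-1}}\,q^{n_1^2+\cdots+n_{k-1}^2+n_i+\cdots+n_{k-1}}}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}(q)_{n_{k-1}}}.
$$
\end{theorem}

At $x=1$ this series also counts partitions with bounded successive
ranks. Andrews, Baxter, Bressoud, Burge, Forrester and Viennot placed
the successive ranks in a larger family. The \emph{hook difference} of a
partition $\lambda$ at the cell $(x,y)$ is $\lambda_x-\lambda'_y$, and
this cell lies on the \emph{diagonal} $x-y$.

\begin{theorem}\cite{abb}\label{ABB}
Let $\alpha,\beta\ge1$, $p=\alpha+\beta<K$ and $\beta\le i\le K-\alpha$.
The partitions whose hook differences are at least $\beta-i+1$ on the
diagonal $1-\beta$ and at most $K-i-\alpha-1$ on the diagonal $\alpha-1$
have generating function
$$
\frac1{(q)_\infty}\sum_{h\in\mathbb Z}
\Big(q^{h(Kph+K\beta-pi)}-q^{(ph+\beta)(Kh+i)}\Big).
$$
\end{theorem}

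In an overpartition, the last occurrence of each part may carry an
overline \cite{cl}. Building on a theorem of Lovejoy \cite{lo}, Corteel
and Mallet defined the successive ranks of an overpartition and proved,
among other things, the following result.

\begin{theorem}\cite{cm}\label{CM}
Let $1\le i\le k$. Among the overpartitions of $n$ with a given number
of overlined parts, the following two classes have the same size:
\begin{itemize}
\item those with at most $i-1$ ones in which $\lambda_j-\lambda_{j+k-1}$
is at least $1$ when $\lambda_{j+k-1}$ is overlined and at least $2$
when it is not;
\item those with all successive ranks in $[-i+2,2k-i-1]$.
\end{itemize}
\end{theorem}

These theorems leave two problems. The first, with which \cite{cm} ends,
is to extend Theorem \ref{ABB} to overpartitions. The second already
arises for partitions: what replaces Theorem \ref{AG} when the
difference $2$ becomes an arbitrary $d$? Alternating formulas are known
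for all $k$ and $d$ \cite{fjlmm}. Positive series are known for $d=3$
\cite{fjmmt}, for $k=2$, and for $k=3$ in connection with the minimal
models $M(3,p)$ \cite{fjm}. To our knowledge none was known in general.

We solve both problems. Difference conditions and hook differences turn
out to be two instances of one condition on tableaux. These tableaux
have $r$ columns and are wrapped on a cylinder. After one turn the rows
are shifted by $\ell$ (the \emph{level}) and the entries by $m$ (the
\emph{drift}). The letters in some residue classes modulo $m$ are
overlined, and the letter $z$ has weight $y_z$, where $y_{z+m}=ty_z$.
Precise definitions are in Section 2.

Our series run over the integer arrays $\bn=(n_{c,j})$, $1\le c\le m$,
$1\le j\le r$, with $n_{c,1}\ge\cdots\ge n_{c,r}\ge0$. We set
$n_{0,j}=n_{c,r+1}=0$, and we let $\lambda(\bn)$ be the partition whose
columns have lengths $n_{m,1},\ldots,n_{m,r}$. Put
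\begin{equation}\label{Omega}
\Omega(\bn)=\prod_{j=1}^r\frac1{(t;t)_{n_{m,j}-n_{m,j+1}}}
\prod_{c=1}^m y_c^{\,n_{c,j}-n_{c-1,j}}\,\omega_{c,j},
\end{equation}
where
$$
\omega_{c,j}=
\begin{cases}
t^{\binom{n_{c,j}-n_{c-1,j}}2}
\tbin{n_{c,j}-n_{c-1,j+1}}{n_{c,j}-n_{c-1,j}}
&\text{if $c$ is not overlined,}\\[4mm]
\tbin{n_{c,j}-n_{c,j+1}}{n_{c,j}-n_{c-1,j}}
&\text{if $c$ is overlined.}
\end{cases}
$$
The Gaussian coefficient with entries $A$ over $B$ is zero unless
$0\le B\le A$.

\begin{theorem}\label{main}
Let $r,m\ge1$, $\ell\ge0$, $0\le b\le m$ and $0\le s\le r$, and let
$\mu$ be an $(r,\ell)$-restricted partition. The $(\ell,m)$-cylindric
tableaux of shape $\mu$ in which the letters $1,\ldots,b$ occur only in
the first $s$ columns have generating function
\begin{equation}\label{maineq}
\sum_{\bn}K^{(\ell)}_{\mu,\lambda(\bn)}(t)\;
t^{\,n_{b,s+1}+\cdots+n_{b,r}}\;\Omega(\bn).
\end{equation}
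\end{theorem}

Here $K^{(\ell)}_{\mu\lambda}(t)$ is the level-restricted Kostka-Foulkes
polynomial. It has non-negative coefficients. It is a single power of
$t$ at level one, and an explicit sum of products of Gaussian
coefficients when $\mu=(r^N)$. For $b=0$ and no overlined letters the
theorem reads
$$
\sum_T y^T=\sum_\lambda K^{(\ell)}_{\mu\lambda}(t)\,P_\lambda(y_1,y_2,\ldots;t),
$$
where $P_\lambda$ is a Hall-Littlewood function. For large $\ell$ this
is the Lascoux-Sch\"utzenberger expansion of $s_\mu$.

Level one answers the second problem.

\begin{theorem}\label{diff}
Let $k,d\ge2$ and $1\le i\le k$. Consider the overpartitions with at
most $i-1$ ones in which $\lambda_j-\lambda_{j+k-1}$ is at least $d-1$
when $\lambda_{j+k-1}$ is overlined and at least $d$ when it is not. If
$x$ marks the parts and $a$ the overlined parts, their generating
function is
$$
\sum_{\bn}t^{\binom{n_{m,1}}2+\cdots+\binom{n_{m,k-1}}2
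+n_{2,i}+\cdots+n_{2,k-1}}\;\Omega(\bn),
$$
where $r=k-1$, $m=2d-2$, $t=q^{d-1}$, the odd letters are overlined,
$y_{2c-1}=axq^c$ and $y_{2c}=xq^c$.
\end{theorem}

Setting $a=0$ and renumbering the rows of $\bn$, we get an extension of
Theorem \ref{AG}, which is the case $d=2$.

\begin{corollary}\label{diffcor}
Let $m=d-1$ and $t=q^m$. The partitions with
$\lambda_j-\lambda_{j+k-1}\ge d$ for all $j$ and with at most $i-1$ ones
have generating function
\begin{multline*}
\sum_{\bn}t^{\,n_{1,i}+\cdots+n_{1,k-1}}
\prod_{j=1}^{k-1}\frac{t^{\binom{n_{m,j}}2}}{(t;t)_{n_{m,j}-n_{m,j+1}}}\\
\times\prod_{j=1}^{k-1}\prod_{c=1}^{m}(xq^c)^{n_{c,j}-n_{c-1,j}}\,
t^{\binom{n_{c,j}-n_{c-1,j}}2}
\tbin{n_{c,j}-n_{c-1,j+1}}{n_{c,j}-n_{c-1,j}}.
\end{multline*}
\end{corollary}

Rank two answers the first problem. The hook differences of an
overpartition are defined in Section 2.

\begin{theorem}\label{hook}
Let $\alpha,\beta,p,K,i$ be as in Theorem \ref{ABB}. Let
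$\overline{\mathcal C}(a,q)$ be the generating function for the
overpartitions whose hook differences are at least $\beta-i+1$ on the
diagonal $1-\beta$ and at most $K-i-\alpha-1$ on the diagonal
$\alpha-1$, where $a$ marks the overlined parts. Then
\begin{equation}\label{hookgf}
\overline{\mathcal C}(a,q)=\frac{(-aq)_\infty}{(q)_\infty}
\sum_{h\in\mathbb Z}
\Big(q^{h(Kph+K\beta-pi)}\psi_{ph}-q^{(ph+\beta)(Kh+i)}\psi_{ph+\beta}\Big),
\end{equation}
where $\psi_n=\prod_{j=1}^{|n|}(1+aq^{1-j})/(1+aq^j)$. If $\beta=1$ we
also have
\begin{equation}\label{hooksum}
\overline{\mathcal C}(a,q)=\sum_{N\ge0}a^N(-1/a)_N\,
q^{\binom{N+1}2-N(i-1)}
\sum_{\bn}K^{(p-2)}_{(2^N),\lambda(\bn)}(t)\,t^{\,n_{i-1,2}}\,\Omega(\bn),
\end{equation}
where $r=2$, $m=K-p$, $t=q^m$, all letters are overlined and
$y_c=q^{c-1}$.
\end{theorem}

For $a=0$, equation \eqref{hookgf} is Theorem \ref{ABB}. For
$\alpha=\beta=1$ and $K=2k+1$ it is the generating function of
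\cite{cm}.

The proof of Theorem \ref{main} rests on the observation that the drift
inserts, in the determinant for non-intersecting paths, exactly the
powers of $t$ that occur in the alternating formula for
$K^{(\ell)}_{\mu\lambda}(t)$. The tools, and the closest earlier
results, are the following.
\begin{itemize}
\item Non-intersecting paths on a cylinder are due to Gessel and
Krattenthaler \cite{gk}, who extended Burge's work on pairs of
partitions \cite{bu}. The formulas for $K^{(\ell)}_{\mu\lambda}(t)$ are
theorems of Schilling and Shimozono \cite{ss1,ss2}.
\item Warnaar used Kostka polynomials in a higher-rank Bailey lemma
\cite{w1}, which corresponds to $m=1$. He studied the sum
$\sum_{\lambda_1\le r}t^{n(\lambda)}P_\lambda$ in \cite{w2}, and the
determinant of level zero in \cite{w3}. Positive series in base $q$ for
balanced cylindric partitions, which have level zero in our sense, are
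proved in \cite{hlo}.
\item Sums of the functions $P_\lambda(1,q,q^2,\ldots;q^m)$ entered the
subject in \cite{gow}. For the coloured partitions of Capparelli,
Meurman, Primc and Primc, generating functions of this kind were
conjectured in \cite{krtw}; see \cite{yao} for recent proofs of
conjectures from that paper.
\item Series such as \eqref{hookgf} arise when Bailey's lemma is applied
to the Virasoro minimal models \cite{bms}.
\end{itemize}

Section 2 contains the definitions. In Section 3 we turn tableaux into
paths and obtain an alternating formula. In Section 4 we make it
positive and prove Theorem \ref{main}. Theorems \ref{diff} and
\ref{hook} are proved in Sections 5 and 6. Section 7 gives some
consequences, and Section 8 says what remains open.

\section{Definitions on tableaux and overpartitions}

We follow \cite{mac} for partitions and symmetric functions. In
particular $\lambda'$ is the conjugate of $\lambda$ and
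$n(\lambda)=\sum_j(j-1)\lambda_j=\sum_j\binom{\lambda'_j}2$. The cell in
row $j$ and column $c$ is $(j,c)$.

Fix $m\ge1$. A \emph{letter} is an integer. We choose some residue
classes modulo $m$ and call their letters \emph{overlined}. The weights
$y_1,\ldots,y_m$ and $t$ are indeterminates, and $y_{z+m}=ty_z$ for all
$z$. We write $z\preceq z'$ if $z<z'$, or if $z=z'$ and $z$ is not
overlined.

A \emph{tableau} of shape $\mu/\kappa$ is a filling $T$ by positive
letters such that
$$
T(j,c)\preceq T(j,c+1)\qquad\text{and}\qquad T(j+1,c)\not\preceq T(j,c)
$$
whenever these cells are in the shape. Thus rows and columns increase
weakly, an overlined letter is not repeated in a row, and a
non-overlined letter is not repeated in a column, as in \cite{br}. The
weight $y^T$ is the product of the weights of the entries.

\begin{definition}
A partition $\mu$ is \emph{$(r,\ell)$-restricted} if $\mu_1\le r$ and
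$\mu'_1-\mu'_r\le\ell$. If $\kappa\subseteq\mu$ are both
$(r,\ell)$-restricted, a tableau of shape $\mu/\kappa$ is
\emph{$(\ell,m)$-cylindric} if
\begin{equation}\label{cyl}
T(j,r)\preceq T(j+\ell,1)+m
\end{equation}
whenever both cells are in the shape.
\end{definition}

We recall the \emph{charge} of an ordinary semistandard tableau whose
content is a partition $\lambda$ \cite[III.6]{mac}. Read the rows from
right to left, starting at the top. In this word select the first $1$,
then the next $2$, then the next $3$, and so on, going back to the
beginning when necessary. The index of a selected letter is the number
of times we have gone back before reaching it. Delete the selected
letters and repeat. The charge is the sum of all the indices.

The Kostka-Foulkes polynomial $K_{\mu\lambda}(t)$ counts the
semistandard tableaux of shape $\mu$ and content $\lambda$ by charge.
By the theorem of Lascoux and Sch\"utzenberger \cite[III.(6.5)]{mac},
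$s_\mu=\sum_\lambda K_{\mu\lambda}(t)P_\lambda$, and a non-zero
$K_{\mu\lambda}(t)$ has degree $n(\lambda)-n(\mu)$.

\begin{definition}
For an $(r,\ell)$-restricted $\mu$, the polynomial
$K^{(\ell)}_{\mu\lambda}(t)$ counts by charge the semistandard tableaux
of shape $\mu$ and content $\lambda$ with $T(j,r)\le T(j+\ell,1)$
whenever both cells are in $\mu$. It is zero if $\lambda_1>r$.
\end{definition}

We now turn to overpartitions. By \cite{cl}, an overpartition of $n$ can
be encoded by its \emph{Frobenius representation}
$$
\begin{pmatrix}a_1&\cdots&a_N\\ b_1&\cdots&b_N\end{pmatrix},
\qquad n=N+\sum_x(a_x+b_x).
$$
Here $a_1>\cdots>a_N\ge0$ and $b_1\ge\cdots\ge b_N\ge0$, and the first
occurrence of a value in the bottom row may be overlined. The
overpartition has as many overlined parts as the bottom row has
non-overlined entries.

\begin{definition}\label{hd}
For $1\le x,y\le N$, the \emph{hook difference} at $(x,y)$ is
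$$
\Delta_{x,y}=a_x-b_y+x-y-\#\{y'>y:\ b_{y'}\text{ is not overlined}\}.
$$
It lies on the diagonal $x-y$.
\end{definition}

The numbers $\Delta_{x,x}$ are the successive ranks of \cite{cm}. For an
ordinary partition the whole bottom row is overlined, and
$\Delta_{x,y}=\lambda_x-\lambda'_y$. The cells outside the Durfee square
play no role in Theorem \ref{ABB}. Indeed, their hook differences are
positive above the main diagonal and negative below it, so they satisfy
the required bounds because $\beta\le i\le K-\alpha$.

\section{Paths and generating function}

For a set $Z$ of positive letters define $e_n[Z]$ by
\begin{equation}\label{eZ}
E[Z](\xi)=\sum_ne_n[Z]\,\xi^n=
\prod_{\substack{z\in Z\\ \text{not overlined}}}(1+y_z\xi)
\prod_{\substack{z\in Z\\ \text{overlined}}}\frac1{1-y_z\xi}.
\end{equation}
So $e_n[Z]$ counts the columns of length $n$ with entries in $Z$. We
write $e_n^{(\phi)}$ when $Z=\{z:z>\phi\}$. Throughout,
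$L=r+\ell$, and $Q$ is the set of $\gamma\in\mathbb Z^r$ with
$\gamma_1+\cdots+\gamma_r=0$. For $\gamma\in Q$ let
$$
\delta(\gamma)=\frac L2\sum_{j=1}^r\gamma_j^2+\sum_{j=1}^r(\mu'_j-j)\gamma_j.
$$
The following is a weighted form of the determinant of Gessel and
Krattenthaler \cite{gk}.

\begin{proposition}\label{det}
Let $\kappa\subseteq\mu$ be $(r,\ell)$-restricted and let
$0\le\phi_1\le\cdots\le\phi_r\le\phi_1+m$. The $(\ell,m)$-cylindric
tableaux of shape $\mu/\kappa$ whose entries in column $c$ exceed
$\phi_c$ have generating function
\begin{equation}\label{deteq}
\sum_{\gamma\in Q}t^{\delta(\gamma)}
\det_{1\le c,j\le r}\Big(e^{(\phi_c)}_{\mu'_j-j+L\gamma_j-\kappa'_c+c}\Big).
\end{equation}
\end{proposition}

We use a directed graph in the plane. For each letter $z$ and each
integer $h$ it has the following steps.
\begin{itemize}
\item If $z$ is not overlined: an East step $(z-1,h)\to(z,h)$ and a
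North-East step $(z-1,h)\to(z,h+1)$.
\item If $z$ is overlined: two half steps
$(z-1,h)\to(z-\frac12,h)\to(z,h)$ and a North step
$(z-\frac12,h)\to(z-\frac12,h+1)$.
\end{itemize}
The North-East and North steps above are the \emph{rises} with label $z$
at height $h$. Our paths are infinite to the right and have finitely
many rises. The graph is invariant under the translation
$\tau(x,h)=(x+m,h-L)$.

Put $u_c=\kappa'_c-c$ and $v_c=\mu'_c-c$ for $1\le c\le r$. Extend these
sequences and $\phi$ to all $c\in\mathbb Z$ by $u_{c+r}=u_c-L$,
$v_{c+r}=v_c-L$ and $\phi_{c+r}=\phi_c+m$. Our hypotheses say that $u$
and $v$ decrease strictly and that $\phi$ increases weakly.

\begin{lemma}\label{disjoint}
For each $c\in\mathbb Z$ let $\pi_c$ be a path from $(\phi_c,u_c)$. Let
$H_c(x)$ be its height at the integer abscissa $x$, with $H_c(x)=u_c$
for $x\le\phi_c$. The paths are pairwise disjoint if and only if, for
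all $c$ and $z$,
\begin{equation}\label{ineq}
H_{c+1}(z)<
\begin{cases}
H_c(z)&\text{if $z$ is not overlined,}\\
H_c(z-1)&\text{if $z$ is overlined.}
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
Prolong each path horizontally to the left. This creates no
intersection. Indeed, for $x\le\phi_c$ the paths of smaller index lie
above the height $u_c$, and those of larger index are still at their
initial heights, which are below $u_c$.

Far to the left we have $H_{c+1}<H_c$. Suppose that
$H_{c+1}(z-1)<H_c(z-1)$. Then the two paths avoid each other in the
strip $z-1<x\le z$ exactly when \eqref{ineq} holds, and in that case
$H_{c+1}(z)<H_c(z)$. By induction on $z$, consecutive paths are disjoint
if and only if \eqref{ineq} always holds. Finally, the inequalities for
consecutive paths imply the corresponding inequalities for any two
paths.
\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
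Encode column $c$ by the path $\pi_c$ from $(\phi_c,u_c)$ which has one
rise with label $z$ for each entry $z$. Its final height is $v_c$. Put
$\pi_{c+r}=\tau\pi_c$. Then $\pi_{r+1}$ encodes the first column moved
up by $\ell$ rows, with $m$ added to its entries.

The number $H_c(z)+c$ is $\kappa'_c$ plus the number of entries at most
$z$ in column $c$. Hence \eqref{ineq} is the row condition between the
columns $c$ and $c+1$ when $1\le c<r$, and it is \eqref{cyl} when $c=r$.
By Lemma \ref{disjoint}, our tableaux correspond to the families for
which all the $\pi_c$, $c\in\mathbb Z$, are disjoint.

Now let $\mathcal F$ be the set of all $r$-tuples of paths in which
$\pi_c$ starts at $(\phi_c,u_c)$ and has final height
$f_c=v_{\sigma(c)}+L\gamma_{\sigma(c)}$, for some $\sigma\in S_r$ and
$\gamma\in Q$. Since $v_1,\ldots,v_r$ are distinct modulo $L$, the
permutation $\sigma$ is determined by the residues of the final heights.
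The condition $\gamma\in Q$ says that there are $|\mu|-|\kappa|$ rises
in all. Give the tuple the sign of $\sigma$, and give a rise with label
$z$ at height $h$ the weight $y_zt^{h/L}$. The factors $t^{h/L}$
contribute the exponent
$$
\frac1L\sum_{c=1}^r\left(\binom{f_c}2-\binom{u_c}2\right)
=\frac1L\sum_{c=1}^r\left(\binom{v_c}2-\binom{u_c}2\right)+\delta(\gamma).
$$
Let $\varepsilon$ denote the first term on the right. The signed weight
of $\mathcal F$ is $t^\varepsilon$ times \eqref{deteq}.

The weight of a rise is invariant under $\tau$, so we may project the
paths to the quotient of the graph by $\tau$. A path is recovered from
its projection and its starting point. The function $Lx+mh$ is defined
on the quotient and increases strictly along every step. Hence no
projected path visits a vertex twice. Order the vertices of the quotient
by the values of this function, breaking ties in a fixed way.

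Suppose that two projected paths meet. Take the first vertex that lies
on two paths, choose the two paths of smallest index through it, and
exchange their tails. This preserves the weight and the number of rises,
and it exchanges two residues of final heights. It is therefore a
sign-reversing involution on the tuples whose projections meet.

In a remaining tuple all the paths $\pi_c$, $c\in\mathbb Z$, are
disjoint. By Lemma \ref{disjoint} their final heights $f_c$ decrease
strictly. The set of these heights is $\{v_c:c\in\mathbb Z\}$, so
$f_c=v_{c+c_0}$ for some $c_0$. Counting the rises gives $c_0=0$. Thus
$\sigma$ is the identity, $\gamma=0$, and the tuple encodes a tableau
$T$. Its weight is $t^\varepsilon y^T$.
\end{proof}

\section{Paths and multiple series}

In this section we prove Theorem \ref{main}. Equation \eqref{eZ} defines
a specialization $f\mapsto f[Z]$ of the ring of symmetric functions. On
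the power sums it is given by
$$
p_n[Z]=\sum_{z\text{ not overlined}}y_z^n-\sum_{z\text{ overlined}}(-y_z)^n,
$$
which is additive in $Z$. We write $P_\lambda$ and
$Q_\lambda=b_\lambda(t)P_\lambda$ for the Hall-Littlewood functions with
parameter $t$, where
$b_\lambda(t)=\prod_j(t;t)_{\lambda'_j-\lambda'_{j+1}}$.

Let $\xi=(\xi_1,\ldots,\xi_r)$ and $\rho=(r-1,\ldots,1,0)$. Let
$\mathcal A=\sum_{\sigma\in S_r}\operatorname{sgn}(\sigma)\sigma$ act on
the variables $\xi$, and put $a_\rho=\mathcal A(\xi^\rho)$. For
$\lambda_1\le r$ let
$$
W_\lambda(\xi)=\sum_\nu K_{\nu\lambda}(t)\,s_{\nu'}(\xi).
$$
This is the Macdonald polynomial indexed by $\lambda'$ with parameters
$(t,0)$. The dual Cauchy identity \cite[VI.(5.4)]{mac} gives
\begin{equation}\label{cauchy}
\prod_{j=1}^rE[Z](\xi_j)=\sum_{\lambda_1\le r}P_\lambda[Z]\,W_\lambda(\xi).
\end{equation}
Applying this to the union of $Z$ and a generic alphabet, we get
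\begin{equation}\label{skewcauchy}
W_\nu(\xi)\prod_{j=1}^rE[Z](\xi_j)
=\sum_{\lambda_1\le r}P_{\lambda/\nu}[Z]\,W_\lambda(\xi).
\end{equation}

We need the following theorem. It is stated in \cite{ss1,ss2} for paths
in a tensor product of column crystals. A classically restricted path is
a tableau, whose $z$th factor lists the columns containing $z$. Its
energy becomes the charge \cite{ny}, and the level restriction becomes
$T(j,r)\le T(j+\ell,1)$.

\begin{theorem}[Schilling and Shimozono]\label{SS}
Let $\mu$ be $(r,\ell)$-restricted, and let $\lambda_1\le r$ and
$|\lambda|=|\mu|$. Then
\begin{equation}\label{bosonic}
K^{(\ell)}_{\mu\lambda}(t)=\sum_{\gamma\in Q}t^{\delta(\gamma)}\,
[\xi^{\mu'+\rho+L\gamma}]\;a_\rho W_\lambda(\xi).
\end{equation}
If moreover $\mu=(r^N)$ and $\ell\ge1$, then
\begin{equation}\label{fermionic}
K^{(\ell)}_{\mu\lambda}(t)=\sum_{\mathbf u}
t^{\frac12\sum_h\mathbf u_h^{\mathsf T}C\mathbf u_h}
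\prod_{h=1}^{\ell-1}\prod_{j=1}^{r-1}
\tbin{(\mathbf p_h+\mathbf u_h-\mathbf u_{h+1})_j}{(\mathbf u_h-\mathbf u_{h+1})_j}.
\end{equation}
Here $C$ is the Cartan matrix of type $A_{r-1}$,
$\mathbf p_h=C(\mathbf u_{h+1}+\cdots+\mathbf u_\ell)$, and the sum is
over the $\mathbf u_1,\ldots,\mathbf u_\ell\in\mathbb Z_{\ge0}^{r-1}$
with $(\mathbf p_0)_j=\lambda'_j-\lambda'_{j+1}$ for all $j$.
\end{theorem}

For example, if $r=3$, $\ell=1$, $\mu=(3,1)$ and $\lambda=(1^4)$, then
\eqref{bosonic} reads $t^5=(t^3+t^4+t^5)-t(t+t^2+t^3)+t^2$. At level
zero $\mu$ is a rectangle and $K^{(0)}_{\mu\lambda}(t)$ is $1$ for
$\lambda=\mu$ and $0$ otherwise.

The first lemma takes care of the condition on the letters $1,\ldots,b$.

\begin{lemma}\label{eigen}
For $0\le s\le r$ and $\nu_1\le r$,
$$
\mathcal A\big(\xi^\rho\,W_\nu(\xi_1,\ldots,\xi_s,t\xi_{s+1},\ldots,t\xi_r)\big)
=t^{\nu'_{s+1}+\cdots+\nu'_r}\,a_\rho W_\nu(\xi).
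$$
\end{lemma}

\begin{proof}
Let $T_j$ replace $\xi_j$ by $t\xi_j$. By \cite[VI.(3.2), (4.15)]{mac},
the Macdonald polynomial indexed by $\nu'$ with parameters $(t,\theta)$
is an eigenfunction of
$$
f\longmapsto a_\rho^{-1}\,
\mathcal A\Big(\xi^\rho\prod_{j=1}^r(1+X\theta^{r-j}T_j)f\Big),
$$
with eigenvalue $\prod_j(1+X\theta^{r-j}t^{\nu'_j})$. Take the
coefficient of $X^{r-s}$, divide by $\theta^{\binom{r-s}2}$ and let
$\theta\to0$. On each side only the term indexed by
$\{s+1,\ldots,r\}$ survives.
\end{proof}

The second lemma produces the Gaussian coefficients. Let
$Z_c=\{c,c+m,c+2m,\ldots\}$.

\begin{lemma}\label{branch}
Let $1\le c\le m$. If $\nu$ and $\lambda$ have column lengths
$(n_{c-1,j})_j$ and $(n_{c,j})_j$, then
$$
Q_{\lambda/\nu}[Z_c]=\prod_{j=1}^r y_c^{\,n_{c,j}-n_{c-1,j}}\,\omega_{c,j}.
$$
\end{lemma}

\begin{proof}
For a generic alphabet $X$, the Cauchy identity \cite[III.(4.4)]{mac}
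and the definition of the skew functions give
$$
\sum_\lambda Q_{\lambda/\nu}[Z_c]\,P_\lambda(X)
=P_\nu(X)\exp\sum_{n\ge1}\frac{1-t^n}n\,p_n[Z_c]\,p_n(X).
$$
The number $(1-t^n)p_n[Z_c]$ is $y_c^n$ if $c$ is not overlined, and
$-(-y_c)^n$ if it is. So the exponential is $\sum_ny_c^nh_n(X)$ in the
first case and $\sum_ny_c^ne_n(X)$ in the second. It remains to use the
two Pieri rules
\begin{align*}
P_\nu h_n&=\sum_{|\lambda|=|\nu|+n}P_\lambda\prod_j
t^{\binom{\lambda'_j-\nu'_j}2}\tbin{\lambda'_j-\nu'_{j+1}}{\lambda'_j-\nu'_j},\\
P_\nu e_n&=\sum_{|\lambda|=|\nu|+n}P_\lambda\prod_j
\tbin{\lambda'_j-\lambda'_{j+1}}{\lambda'_j-\nu'_j}.
\end{align*}
The first is in \cite{ki,kl} and the second is \cite[III.(3.2)]{mac}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{det} with $\kappa=\emptyset$, with $\phi_c=0$ for
$c\le s$ and with $\phi_c=b$ for $c>s$. Let
$E_c(\xi_c)=\sum_ne_n^{(\phi_c)}\xi_c^n$. Since
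$\mathcal A(\xi^\rho\prod_cE_c(\xi_c))=\det(\xi_j^{r-c}E_c(\xi_j))$, our
generating function is
\begin{equation}\label{step1}
\sum_{\gamma\in Q}t^{\delta(\gamma)}\,[\xi^{\mu'+\rho+L\gamma}]\;
\mathcal A\Big(\xi^\rho\prod_{c=1}^rE_c(\xi_c)\Big).
\end{equation}

Put $Z'=Z_1\cup\cdots\cup Z_b$ and $Z''=Z_{b+1}\cup\cdots\cup Z_m$. The
letters greater than $b$ are those of $Z''$ and those of $Z'+m$. Hence
$$
E_c(\xi_c)=
\begin{cases}
E[Z'](\xi_c)\,E[Z''](\xi_c)&\text{if }c\le s,\\
E[Z'](t\xi_c)\,E[Z''](\xi_c)&\text{if }c>s.
\end{cases}
$$
The product $\prod_cE[Z''](\xi_c)$ is symmetric, so it commutes with
$\mathcal A$. We expand the other factors by \eqref{cauchy}, and then
use Lemma \ref{eigen} and \eqref{skewcauchy}. This gives
$$
\mathcal A\Big(\xi^\rho\prod_{c=1}^rE_c(\xi_c)\Big)
=\sum_{\lambda_1\le r}R_\lambda\,a_\rho W_\lambda(\xi),
$$
where
$$
R_\lambda=\sum_\nu t^{\nu'_{s+1}+\cdots+\nu'_r}P_\nu[Z']\,P_{\lambda/\nu}[Z''].
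$$
By homogeneity only $|\lambda|=|\mu|$ contributes to \eqref{step1}. By
\eqref{bosonic}, the sum \eqref{step1} is therefore
$\sum_\lambda K^{(\ell)}_{\mu\lambda}(t)R_\lambda$.

Finally $P_\nu P_{\lambda/\nu}=Q_\nu Q_{\lambda/\nu}/b_\lambda(t)$.
Splitting $Z'$ and $Z''$ into the classes $Z_c$, we obtain
$$
R_\lambda=\frac1{b_\lambda(t)}
\sum_{\emptyset=\nu^0\subseteq\cdots\subseteq\nu^m=\lambda}
t^{(\nu^b)'_{s+1}+\cdots+(\nu^b)'_r}\prod_{c=1}^mQ_{\nu^c/\nu^{c-1}}[Z_c].
$$
Set $n_{c,j}=(\nu^c)'_j$ and apply Lemma \ref{branch}. The result is
\eqref{maineq}.
\end{proof}

\section{Tableaux and difference conditions}

In this section we take $\ell=1$ and prove Theorem \ref{diff}. For each
$N$ there is exactly one $(r,1)$-restricted partition of $N$. All its
rows have length $r$, except perhaps the last. We call it $\mu(N)$.

\begin{lemma}\label{levelone}
If $|\lambda|=N$ and $\lambda_1\le r$, then
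$K^{(1)}_{\mu(N),\lambda}(t)=t^{n(\lambda)-n(\mu(N))}$.
\end{lemma}

\begin{proof}
The condition $T(j,r)\le T(j+1,1)$ says that the entries increase weakly
when the rows are read one after the other from left to right. There is
one such filling $T$ of content $\lambda$. It is semistandard because no
letter occurs more than $r$ times.

In the computation of the charge, suppose that we pass from a letter $z$
to a letter $z+1$ without going back. Then $z+1$ lies in a lower row
than $z$. As the ones lie in the first row, a letter $z$ in row $j$ has
index at least $(z-1)-(j-1)$. Summing over the cells, we see that the
charge of $T$ is at least $n(\lambda)-n(\mu(N))$. This number is the
degree of $K_{\mu(N),\lambda}(t)$, so equality holds.
\end{proof}

We prove a more general statement, in which the parts have arbitrarily
many colours.

\begin{proposition}\label{words}
Let $0\le b\le m$ and $0\le s\le r$. Consider the finite sequences of
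positive letters $w_1\preceq w_2\preceq\cdots\preceq w_N$ such that
$w_{j+r}-m\not\preceq w_j$ for all $j$, and such that at most $s$ terms
are less than or equal to $b$. Their generating function is
$$
\sum_{\bn}t^{\binom{n_{m,1}}2+\cdots+\binom{n_{m,r}}2
+n_{b,s+1}+\cdots+n_{b,r}}\;\Omega(\bn).
$$
\end{proposition}

\begin{proof}
Fill the shape $\mu(N)$ by
$$
T(j,c)=w_{(j-1)r+c}-(j-1)m.
$$
The conditions $w_j\preceq w_{j+1}$ become the row conditions when $r$
does not divide $j$, and they become \eqref{cyl} when it does. The
conditions $w_{j+r}-m\not\preceq w_j$ become the column conditions. In
particular all the entries are positive. So we have a bijection with the
$(1,m)$-cylindric tableaux of shape $\mu(N)$.

Since $w_{r+1}>m\ge b$, the terms that are at most $b$ all lie in the
first row. There are at most $s$ of them if and only if all the entries
outside the first $s$ columns exceed $b$. The weight of the sequence is
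$t^{n(\mu(N))}y^T$. Now apply Theorem \ref{main} and Lemma
\ref{levelone}, and sum over $N$.
\end{proof}

\begin{example}
Let $r=m=2$, with no overlined letters. The partition $(8,6,4,3,1)$ has
difference at least $3$ at distance $2$. Its tableau has rows $(1,3)$,
$(2,4)$ and $(4)$.
\end{example}

\begin{proof}[Proof of Theorem \ref{diff} and Corollary \ref{diffcor}]
Identify the overlined part $\overline c$ with the letter $2c-1$ and the
part $c$ with the letter $2c$. An overpartition, read from its smallest
part, is then a sequence $w_1\preceq\cdots\preceq w_N$. With $m=2d-2$,
adding $m$ to a letter adds $d-1$ to the part, so $t=q^{d-1}$.

If $w_j$ is $\overline c$, the condition $w_{j+r}-m\not\preceq w_j$ says
that the part $w_{j+r}$ has size at least $c+d-1$. If $w_j$ is $c$, it
says that this part has size at least $c+d$. The theorem is thus
Proposition \ref{words} with $r=k-1$, $b=2$ and $s=i-1$. The corollary
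is the same proposition with no overlined letters, $m=d-1$, $y_c=xq^c$
and $b=1$.
\end{proof}

\section{Tableaux and hook differences}

In this section we take $r=2$ and prove Theorem \ref{hook}. Given a
Frobenius representation with $N$ columns, put
$$
A_x=a_x-(N-x),\qquad
B_y=b_y-\#\{y'>y:\ b_{y'}\text{ is overlined}\}.
$$
As in \cite{cm}, this is a bijection onto the triples formed by two
partitions $A$ and $B$ into $N$ non-negative parts and an arbitrary set
of overlined positions. An overline in position $y$ contributes $y-1$ to
the weight. Definition \ref{hd} becomes $\Delta_{x,y}=A_x-B_y$, which
does not involve the overlines. Therefore
\begin{equation}\label{CPi}
\overline{\mathcal C}(a,q)=\sum_{N\ge0}q^{\binom{N+1}2}a^N(-1/a)_N\,\Pi_N,
\end{equation}
where $\Pi_N$ is the sum of $q^{|A|+|B|}$ over the pairs such that
\begin{equation}\label{pairs}
A_x-B_{x+\beta-1}\ge\beta-i+1,\qquad A_{y+\alpha-1}-B_y\le K-i-\alpha-1,
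\end{equation}
whenever the indices lie between $1$ and $N$. Such pairs were studied by
Burge \cite{bu}.

Take $\ell=p-2$, so that $L=p$, and take $m=K-p$. Overline all the
letters and let $y_z=q^{z-1}$, so that $t=q^m$. Let
$\kappa'=(\beta-1,0)$ and $\mu'=(N+\beta-1,N)$, and define
$$
T(N+\beta-y,1)=B_y+1,\qquad T(N+1-x,2)=A_x+1+i-\beta.
$$
The first inequality in \eqref{pairs} says that the rows of $T$ increase
strictly. The second says that $T(j,2)<T(j+\ell,1)+m$. So the pairs
correspond to the $(\ell,m)$-cylindric tableaux of shape $\mu/\kappa$
with $\phi_1=0$ and $\phi_2=i-\beta$. The hypothesis
$\beta\le i\le K-\alpha$ is exactly $0\le\phi_2\le m$. The weight of $T$
is $q^{|A|+|B|+N(i-\beta)}$.

If $\beta=1$, then $\kappa$ is empty and $\mu=(2^N)$. Theorem \ref{main}
with $b=i-1$ and $s=1$, together with \eqref{CPi}, gives
\eqref{hooksum}.

For general $\beta$ we use Proposition \ref{det}. We have
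$e_n^{(\phi)}=q^{n\phi}/(q)_n$, and $\delta(\gamma)=ph^2+\beta h$ for
$\gamma=(h,-h)$. Expanding the determinant, we find
$$
\Pi_N=\sum_{h\in\mathbb Z}q^{m(ph^2+\beta h)}
\left(\frac{q^{-(i-\beta)ph}}{(q)_{N-ph}(q)_{N+ph}}
-\frac{q^{(i-\beta)(ph+\beta)}}{(q)_{N-ph-\beta}(q)_{N+ph+\beta}}\right).
$$
The sum over $N$ in \eqref{CPi} is now a limiting case of the $q$-Gauss
sum. By \cite[Proposition 3.3]{cm}, for every integer $n$,
$$
\sum_{N\ge0}\frac{q^{\binom{N+1}2}a^N(-1/a)_N}{(q)_{N-n}(q)_{N+n}}
=\frac{(-aq)_\infty}{(q)_\infty}\,q^{n^2}\psi_n.
$$
Since $K=m+p$, we have
\begin{align*}
m(ph^2+\beta h)-(i-\beta)ph+(ph)^2&=h(Kph+K\beta-pi),\\
m(ph^2+\beta h)+(i-\beta)(ph+\beta)+(ph+\beta)^2&=(ph+\beta)(Kh+i).
\end{align*}
This proves \eqref{hookgf} and completes the proof of Theorem
\ref{hook}. \qed

\section{Some consequences}

\subsection{2-modular diagrams}

A partition of $n$ with no repeated odd part is the same as a 2-modular
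diagram of weight $n$. Replacing each part $2c$ by $c$ and each part
$2c-1$ by $\overline c$ turns it into an overpartition. We define the
hook differences of the diagram to be those of this overpartition.

\begin{theorem}
Let $\beta$ and $K$ be odd, with $K>2\beta$ and $\beta\le i\le K-\beta$.
The following numbers are equal:
\begin{itemize}
\item the number of 2-modular diagrams of weight $n$ whose hook
differences are at least $\beta-i+1$ on the diagonal $1-\beta$ and at
most $K-i-\beta-1$ on the diagonal $\beta-1$;
\item the number of partitions of $n$ with no part congruent to $2$
modulo $4$, or to $0$ or $\pm\beta(2i-\beta)$ modulo $2\beta(K-\beta)$.
\end{itemize}
\end{theorem}

\begin{proof}
For $\alpha=\beta$ the sum in \eqref{hookgf} can be written as
$$
\sum_{h\in\mathbb Z}(-1)^hq^{\beta h(Kh+K-2i)/2}\,\psi_{\beta h}.
$$
Replace $(a,q)$ by $(1/q,q^2)$. Then $\psi_n$ becomes $q^{-n^2}$. Put
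$M=2\beta(K-\beta)$ and $g=\beta(2i-\beta)$. By Jacobi's triple product
identity,
$$
\overline{\mathcal C}(1/q,q^2)=\frac{(-q;q^2)_\infty}{(q^2;q^2)_\infty}
(q^g;q^M)_\infty(q^{M-g};q^M)_\infty(q^M;q^M)_\infty.
$$
The first factor counts the partitions with no part congruent to $2$
modulo $4$. As $g$ is odd and $4$ divides $M$, the other factors remove
three further classes of parts.
\end{proof}

The case $\beta=1$ is the successive rank form of the
G\"ollnitz-Gordon-Andrews identities given in \cite{cm}.

\subsection{Minimal models}

Let $r\ge2$, $p\ge r$ and $p'\ge r$. For $\gamma\in Q$ put
$\delta(\gamma)=\frac p2\sum_j\gamma_j^2-\sum_jj\gamma_j$, and define
$$
\chi_N=\sum_{\gamma\in Q}q^{p'\delta(\gamma)}
\det_{1\le c,j\le r}\left(\frac{q^{(c-1)(p\gamma_j-j+c)}}{(q)_{N+p\gamma_j-j+c}}\right).
$$
When $p$ and $p'$ are coprime, $(q)_\infty\lim_{N\to\infty}\chi_N$ is
the normalized vacuum character of the minimal model $(p,p')$ of the
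algebra $W_r$; see \cite{fw}.

\begin{corollary}
Let $m=p'$ and $t=q^{p'}$, overline all the letters, and let
$y_c=q^{c-1}$. Then
$$
\chi_N=q^{-N\binom r2}\sum_{\bn}K^{(p-r)}_{(r^N),\lambda(\bn)}(t)\,\Omega(\bn).
$$
\end{corollary}

\begin{proof}
The rows of a tableau of shape $(r^N)$ now increase strictly. So the
entries in column $c$ automatically exceed $c-1$. Proposition \ref{det}
with $\ell=p-r$ and $\phi_c=c-1$ shows that the $(\ell,m)$-cylindric
tableaux have generating function $q^{N\binom r2}\chi_N$. Compare this
with Theorem \ref{main} for $b=0$.
\end{proof}

With \eqref{fermionic}, the right-hand side is an explicit positive
series in a number of variables that does not depend on $N$. Its form is
the same for all $p$ and $p'$. By contrast, the fermionic formulas known
for $r=2$ \cite{we} depend on the continued fraction of $p'/p$.

\section{Conclusion}

Theorem \ref{main} puts Gordon's difference conditions, their analogues
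for overpartitions and for larger differences, and prescribed hook
differences into one family with one positive series. It has some
limits.

First, Proposition \ref{det} allows skew shapes and general lower bounds
$\phi_c$, whereas our positive series requires a straight shape and
bounds taking only the values $0$ and $b$. This is why \eqref{hooksum}
is stated for $\beta=1$, although \eqref{hookgf} holds for all the
parameters of Theorem \ref{ABB}. It is also why Theorem \ref{diff}
carries a single initial condition. Second, the proof in Section 4 is
algebraic. A bijective proof would extend Burge's correspondence to all
ranks, levels and drifts. Finally, we do not know multiplicity
conditions that match the overpartitions of Theorem \ref{hook} for
general $\alpha$ and $\beta$, as those of Theorem \ref{CM} do for
$\alpha=\beta=1$.

\end{document}
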